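\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bop}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
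\renewcommand{\ge}{\geqslant}
\newcommand{\runinhead}[1]{\par\medskip\noindent\textbf{#1.}\enspace\ignorespaces}

\begin{document}

\title[Primary factorisation in direct sums]{The primary factorisation property in direct sums: transfer and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the primary factorisation property (PFP) and its uniform version (UPFP) pass from a Banach space $X$ to direct sums of copies of $X$. We extend the transfer theorems of Acuaviva and Kania for $\ell_1$- and $c_0$-sums to a larger class of spaces and, for much of that class, to all uncountable index sets in ZFC. We then show that the remaining hypotheses cannot be dropped. There is a Lorentz sequence space $X$ such that $\ell_1(\Gamma,X)$ has the UPFP for every infinite $\Gamma$ with $|\Gamma|\ne\omega_1$, whereas for $|\Gamma|=\omega_1$ this is independent of ZFC. In particular, the transfer theorem for continuum-indexed $\ell_1$-sums is equivalent to the negation of the Continuum Hypothesis. In ZFC, the UPFP does not in general pass to $\ell_p$- or $c_0$-sums, even countable ones. The same construction gives a space with the PFP but not the UPFP, and a space with the UPFP which is not primary.
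\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space $Z$ is \emph{primary} if in each decomposition $Z=Z_1\oplus Z_2$ at least one summand is isomorphic to $Z$. Proofs of primariness often establish a dichotomy for all operators $T$ on $Z$: the identity factors through $T$ or through $\Id-T$. This is the \emph{primary factorisation property} (PFP). When the factorisation constants are bounded independently of $T$, one speaks of the \emph{uniform primary factorisation property} (UPFP).

Acuaviva and Kania \cite[Theorems~4.1 and~4.3]{AK} showed that these properties pass from a space $X$ to sums of copies of $X$ over an uncountable set $\Gamma$. Their theorems have three kinds of hypotheses. First, $X$ must be small: weakly compactly generated (WCG) for $\ell_1$-sums, and with a countable total set of functionals for other symmetric sums. Second, $|\Gamma|>\omega_1$ is required, except for sums of separable spaces which are not $\ell_1$-sums; when $|\Gamma|=\mathfrak c$, this is the negation of the Continuum Hypothesis ($\CH$). Third, the non-uniform statements require $|\Gamma|$ to have uncountable cofinality. Acuaviva \cite{Ac} subsequently removed the cardinal restriction for $X=L_1[0,1]$, thereby proving in ZFC that $C[0,1]^*$ is primary. He also obtained transfer theorems for countable $\ell_1$-, $c_0$- and $\ell_\infty$-sums under cotype or self-similarity assumptions. These results point to the following statement.
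\begin{equation}\label{eq:star}
\text{If $X$ has the UPFP, then so do $\ell_p(\Gamma,X)$ and $c_0(\Gamma,X)$ for every infinite $\Gamma$.}\tag{$*$}
\end{equation}
We have two aims: to enlarge the range in which \eqref{eq:star} is known, and to decide whether each of the three hypotheses is really needed.

In Section~\ref{sec:sums} we state the main results and prove the positive ones. For example, the UPFP passes to $\ell_1(\Gamma,X)$ as soon as $X$ has no complemented copy of $\ell_1(\lambda)$ for some infinite $\lambda<|\Gamma|$. This contains the WCG theorem of \cite{AK}, and it applies to $C(K)$-spaces and reflexive spaces for every uncountable $\Gamma$.

In Section~\ref{sec:symmetric} we turn to the index set $\omega_1$. If the bounding number $\mathfrak b$ exceeds $\omega_1$, then $\ell_1(\omega_1,X)$ has the UPFP for every $X$ with a symmetric basis. Under $\CH$ this fails for a suitable Lorentz sequence space. Thus the set-theoretic assumption which was removed in \cite{Ac} for $L_1[0,1]$ cannot be removed in general, even for separable spaces.

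In Section~\ref{sec:realisation} we construct spaces whose operators are governed by a prescribed Banach algebra. They refute \eqref{eq:star} in ZFC for every $1\le p<\infty$ and for $c_0$, and they show that the cofinality assumption is necessary. They also answer two questions from \cite[Section~7]{AK}: the PFP implies neither the UPFP nor primariness. The first of these was studied further in \cite{AHK}, where Read's space was shown to fail the UPFP but its PFP was left open.

We do not decide whether the UPFP of $X$ always implies the \emph{non-uniform} PFP of its sums. This and some related questions are recorded in the last section.

\section{Preliminaries}

\subsection{Basic notation and primariness}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and operators are bounded and linear. The symbol $\E$ stands for $c_0$ or for $\ell_p$ with $1\le p<\infty$. On a sum $\E(\Gamma,X)$ we write $J_\gamma$ for the embedding of $X$ as the $\gamma$th summand, $Q_\gamma$ for the $\gamma$th coordinate map onto $X$, and $R_\Delta$ for the projection onto the coordinates in $\Delta\subseteq\Gamma$.

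A space $Z$ is \emph{uniformly primary} if, for every projection $P$ on $Z$, one of $PZ$ and $(\Id-P)Z$ is isomorphic to $Z$ with a constant bounded in terms of $\norm P$. Let $Z=\E(\Gamma,X)$ with $\Gamma$ infinite. By Pe{\l}czy\'nski's decomposition method \cite{Pel}, if $\Id$ factors through a projection $P$ on $Z$, then $PZ\simeq Z$. The isomorphism constant is controlled by $\norm P$ and the factorisation constant \cite[Theorem~A.1]{AK}. In particular, such a sum is primary whenever it has the PFP.

\subsection{Primary factorisation property}

A unital Banach algebra has the \emph{PFP} if for each element $a$ there are $u,v$ with $uav=1$ or $u(1-a)v=1$. It has the \emph{$C$-PFP} if one can always arrange $\norm u\norm v\le C$, the \emph{$2^+$-PFP} if it has the $C$-PFP for all $C>2$, and the \emph{UPFP} if it has the $C$-PFP for some $C$. A Banach space $Z$ has one of these properties when $\Bop(Z)$ does. For $T\in\Bop(Z)$ put
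\[
\nu(T)=\sup\{(\norm U\norm V)^{-1}: UTV=\Id\},\qquad \sup\emptyset=0 .
\]
Then $\nu(tT)=|t|\nu(T)$ and $\nu(UTV)\le\norm U\norm V\nu(T)$. The next lemma will be our test for the failure of the UPFP; compare the square-zero obstruction in \cite{AHK}.

\begin{lemma}\label{lem:compress}
Suppose that $Z$ has the $C$-PFP, where $C\ge1$. Let $N\in\Bop(Z)$ and $t>0$ satisfy $tC^2\nu(N)<1$. Then there are $A,B\in\Bop(Z)$ with
\[
AB=\Id,\qquad \norm A\norm B\le C^2,\qquad \norm{ANB}\le(1+C)/t .
\]
\end{lemma}

\begin{proof}
Since $\nu(tN)<1/C$, there are $U,V$ with $U(\Id-tN)V=\Id$ and $\norm U\norm V\le C$. Now $\Id-UV=-tUNV$, so $\nu(\Id-UV)\le tC\nu(N)<1/C$. Hence there are $U',V'$ with $U'UVV'=\Id$ and $\norm{U'}\norm{V'}\le C$. For $A=U'U$ and $B=VV'$ we have $tANB=U'(UV-\Id)V'=\Id-U'V'$.
\end{proof}

\subsection{Combinatorial tools}

We use three classical results.
\begin{itemize}
\item \emph{Hajnal's theorem} \cite{Haj}. Let $\lambda<|\Gamma|$ be an infinite cardinal, and let $F_\gamma\subseteq\Gamma$ satisfy $|F_\gamma|<\lambda$ for $\gamma\in\Gamma$. There is $\Lambda\subseteq\Gamma$ with $|\Lambda|=|\Gamma|$ such that $\beta\notin F_\gamma$ for all distinct $\beta,\gamma\in\Lambda$.
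\item \emph{Rosenthal's lemma} \cite{Ros}. Let $(a_{\xi\eta})$ be a non-negative matrix with bounded row sums, indexed by an infinite cardinal $\lambda$, and let $\eps>0$. There is $H\subseteq\lambda$ with $|H|=\lambda$ such that $\sum_{\eta\in H\setminus\{\xi\}}a_{\xi\eta}<\eps$ for $\xi\in H$.
\item \emph{The Hewitt--Marczewski--Pondiczery theorem} \cite[2.3.15]{Eng}. A product of at most $\mathfrak c$ separable spaces is separable.
\end{itemize}
The cardinal $\mathfrak b$ is the least size of a subset of $\N^\N$ which is not eventually dominated by a single function. One has $\omega_1\le\mathfrak b\le\mathfrak c$, and Martin's axiom implies $\mathfrak b=\mathfrak c$; see \cite{Bla}.

\section{Uncountable direct sums}\label{sec:sums}

\subsection{Overview and main results}

\begin{definition}\label{def:small}
Let $\kappa$ be an uncountable cardinal and $\E\in\{\ell_1,c_0\}$. A Banach space $X$ is \emph{$(\E,\kappa)$-small} if at least one of the following holds.
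\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For some infinite cardinal $\lambda<\kappa$, the space $X$ contains no complemented copy of $\ell_1(\lambda)$ (if $\E=\ell_1$), respectively no copy of $c_0(\lambda)$ (if $\E=c_0$).
\item\label{S2} There are $K\ge1$ and $q\in[1,\infty]$, with $q>1$ if $\E=\ell_1$ and $q<\infty$ if $\E=c_0$, such that for every $n$ the identity of $\ell_q^n(X)$ factors through $X$ with constant $K$.
\end{enumerate}
\end{definition}

\begin{theorem}[Primary factorisation property]\label{thm:A}
Let $\E\in\{\ell_1,c_0\}$, let $\kappa=|\Gamma|$ be uncountable, and let $X$ be $(\E,\kappa)$-small. If $X$ has the UPFP, then so does $\E(\Gamma,X)$. If $X$ has the PFP and $\cf(\kappa)>\omega$, then $\E(\Gamma,X)$ has the PFP.
\end{theorem}

\begin{theorem}[Primariness of $\ell_1$-sums]\label{thm:B}
Let $\kappa=|\Gamma|$ be uncountable, and let $Y$ be an $(\ell_1,\kappa)$-small space with no complemented copy of $\ell_1(\omega_1)$. If $\ell_1(\N,Y)$ is uniformly primary, then so is $\ell_1(\Gamma,Y)$. If $\ell_1(\N,Y)$ is primary and $\cf(\kappa)>\omega$, then $\ell_1(\Gamma,Y)$ is primary.
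\end{theorem}

A WCG space has no complemented copy of $\ell_1(\omega_1)$, and a space with a countable total set of functionals has no copy of $c_0(\omega_1)$. Taking $\lambda=\omega_1$ in \ref{S1} therefore recovers the results of \cite[Theorems~4.1 and~4.3]{AK} for these sums when $\kappa>\omega_1$. With $\lambda=\omega$, or under \ref{S2}, every uncountable $\kappa$ is allowed and the density of $X$ is irrelevant.

The next two theorems describe the limits of transfer.

\begin{theorem}[The first uncountable cardinal]\label{thm:C}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ has a symmetric basis and $\omega\le|\Gamma|<\mathfrak b$, then $\ell_1(\Gamma,X)$ has the UPFP.
\item There is a Lorentz sequence space $d(w,1)$, defined explicitly in ZFC, such that under $\CH$ the space $\ell_1(\omega_1,d(w,1))$ fails the UPFP.
\end{enumerate}
\end{theorem}

\begin{theorem}[Failure of transfer in ZFC]\label{thm:D}
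Let $\E$ be $c_0$ or $\ell_p$, $1\le p<\infty$, and let $\Gamma$ be infinite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|\Gamma|\le\mathfrak c$, there is a space $X$ with the $2^+$-PFP such that $\E(\Gamma,X)$ fails the UPFP.
\item If $\cf(|\Gamma|)=\omega$, there is a space $X$ with the PFP such that $\E(\Gamma,X)$ fails the PFP. This space fails the UPFP and has no complemented copy of $\ell_1(\omega_1)$.
\end{enumerate}
\end{theorem}

Thus the smallness assumption cannot be omitted from Theorem~\ref{thm:A}, by Theorem~\ref{thm:D}(i). Neither can the cofinality assumption, by Theorem~\ref{thm:D}(ii) with $\E=\ell_1$ and $|\Gamma|=\aleph_\omega$. Under $\CH$, Theorem~\ref{thm:C}(ii) shows that $\lambda<\kappa$ cannot be relaxed to $\lambda\le\kappa$ in \ref{S1}.

\subsection{Applications and consequences}

\begin{corollary}
Let $\Gamma$ be uncountable and $1<p<\infty$. The spaces
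\[
\ell_1(\Gamma,\ell_\infty),\quad \ell_1(\Gamma,\ell_\infty/c_0),\quad \ell_1(\Gamma,L_p),\quad \ell_1(\Gamma,\Bop(\ell_p)),\quad c_0(\Gamma,C[0,1]^*)
\]
have the UPFP and are primary.
\end{corollary}

\begin{proof}
The five summands have the UPFP by \cite{AK,Ac}. The duals of the first three contain no copy of $c_0$, so these summands have no complemented copy of $\ell_1$. The block-diagonal operators on $\ell_p^n(\ell_p)$ show that $\Bop(\ell_p)$ satisfies \ref{S2} with $q=\infty$. Finally, $C[0,1]^*$ contains no copy of $c_0$. Apply Theorem~\ref{thm:A}.
\end{proof}

\begin{corollary}\label{cor:CH}
Let $d(w,1)$ be the space in Theorem~\ref{thm:C}. Then $\ell_1(\Gamma,d(w,1))$ has the UPFP for every infinite $\Gamma$ with $|\Gamma|\ne\omega_1$. For $|\Gamma|=\omega_1$ this assertion is independent of ZFC, provided ZFC is consistent. Moreover, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
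\item $\CH$ fails;
\item $\ell_1(\mathfrak c,X)$ has the UPFP for every WCG space $X$ with the UPFP;
\item $\ell_1(\mathfrak c,d(w,1))$ has the UPFP.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $d(w,1)$ is separable and has a symmetric basis, so it has the UPFP by \cite[Theorem~3.3]{AK}. Use Theorem~\ref{thm:A} when $|\Gamma|>\omega_1$, and Theorem~\ref{thm:C} otherwise. Both $\CH$ and $\mathfrak b>\omega_1$ are relatively consistent with ZFC.
\end{proof}

\subsection{Small spaces and support lemmas}

The first lemma is a form of the classical dichotomies of Bessaga--Pe{\l}czy\'nski and Rosenthal.

\begin{lemma}\label{lem:support}
Let $\lambda$ be an infinite cardinal and $\eps>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has no complemented copy of $\ell_1(\lambda)$ and $S\colon X\to\ell_1(\Gamma,X)$ is an operator, then $\norm{R_{\Gamma\setminus F}S}\le\eps$ for some $F\subseteq\Gamma$ with $|F|<\lambda$.
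\item If $X$ has no copy of $c_0(\lambda)$ and $S\colon c_0(\Gamma,X)\to X$ is an operator, then $\norm{SR_{\Gamma\setminus F}}\le\eps$ for some $F\subseteq\Gamma$ with $|F|<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. By recursion on $\xi<\lambda$, choose unit vectors $x_\xi\in X$ and norm-one functionals $z_\xi^*$, supported on pairwise disjoint finite subsets of $\Gamma$, with $z^*_\xi(Sx_\xi)>\eps$. Apply Rosenthal's lemma to $a_{\xi\eta}=|z_\eta^*(Sx_\xi)|$ with tolerance $\eps/2$, obtaining $H$. Define $V\colon\ell_1(H)\to X$ by $Ve_\xi=x_\xi$, and $U\colon X\to\ell_1(H)$ by $Ux=(z_\eta^*(Sx))_{\eta\in H}$. Then $UV$ is within $\eps/2$ of a diagonal operator with entries greater than $\eps$. It is therefore invertible, a contradiction.

(b) Suppose not. Choose disjointly supported unit vectors $z_\xi$ with finite supports, and norm-one functionals $x_\xi^*$, with $x_\xi^*(Sz_\xi)>\eps$ for $\xi<\lambda$. Apply Rosenthal's lemma to $a_{\xi\eta}=|x_\xi^*(Sz_\eta)|$ with tolerance $\eps/2$. The operator $t\mapsto\sum_{\eta\in H}t_\eta Sz_\eta$ is then bounded below on $c_0(H)$, as one sees by applying $x_\xi^*$ with $|t_\xi|$ maximal.
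\end{proof}

If $z_1,\dots,z_n\in\ell_1(\Gamma,X)$ and $F_1,\dots,F_n\subseteq\Gamma$ are disjoint, then averaging over signs gives
\begin{equation}\label{eq:average}
\mathbb E\Bigl\|\sum_{j}\pm z_j\Bigr\|\ge\sum_k\mathbb E\Bigl\|R_{F_k}\sum_j\pm z_j\Bigr\|\ge\sum_k\norm{R_{F_k}z_k}.
\end{equation}
Our treatment of \ref{S2} adapts the averaging argument used for countable sums in \cite[Section~3]{Ac}. The combination of approximately small supports with Hajnal's theorem appears there for $L_1[0,1]$.

\begin{lemma}\label{lem:localise}
Let $X$ be $(\E,\kappa)$-small, where $\kappa=|\Gamma|$. There are $K\ge1$ and an infinite $\lambda<\kappa$ with the following property. Let $\eps>0$, and let $S\colon X\to\ell_1(\Gamma,X)$ (if $\E=\ell_1$) or $S\colon c_0(\Gamma,X)\to X$ (if $\E=c_0$) be an operator. Then there are $A,B\in\Bop(X)$ and $F\subseteq\Gamma$ with $AB=\Id$, $\norm A\le K$, $\norm B\le1$, $|F|<\lambda$, and
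\[
\norm{R_{\Gamma\setminus F}SB}\le\eps,\qquad\text{respectively}\qquad\norm{ASR_{\Gamma\setminus F}}\le\eps .
\]
\end{lemma}

\begin{proof}
Under \ref{S1}, take $A=B=\Id$ and use Lemma~\ref{lem:support}. Under \ref{S2}, take $\lambda=\omega$. Fix $n$ and operators $V\colon\ell_q^n(X)\to X$ and $U\colon X\to\ell_q^n(X)$ with $UV=\Id$, $\norm V\le1$ and $\norm U\le K$. Suppose that none of the pairs $A_k=Q_kU$, $B_k=VJ_k$, $k\le n$, works.

If $\E=\ell_1$, we can choose disjoint finite sets $F_k$ and unit vectors $x_k$ with $\norm{R_{F_k}SB_kx_k}>\eps$. By \eqref{eq:average}, $n\eps\le\norm Sn^{1/q}$. If $\E=c_0$, we can choose disjointly supported unit vectors $z_k$ with $\norm{A_kSz_k}>\eps$, and then
\[
(K\norm S)^q\ge\mathbb E\Bigl\|US\sum_j\pm z_j\Bigr\|^q\ge\sum_k\norm{A_kSz_k}^q>n\eps^q .
\]
Both conclusions are false for large $n$.
\end{proof}

\begin{proposition}\label{prop:diagonal}
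Let $X$ and $K$ be as in Lemma~\ref{lem:localise}, and let $T\in\Bop(\E(\Gamma,X))$ satisfy $Q_\gamma TJ_\gamma=\Id_X$ for all $\gamma$. Then the identity factors through $T$ with constant $2K$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:localise} with $\eps=1/(2K)$ to $TJ_\gamma$ if $\E=\ell_1$, and to $Q_\gamma T$ if $\E=c_0$. This gives $A_\gamma,B_\gamma,F_\gamma$. Let $A$ and $B$ be the corresponding diagonal operators, and let $\Lambda$ be given by Hajnal's theorem. The compression of $ATB$ to $\E(\Lambda,X)$ has identities on its diagonal. Its off-diagonal part has norm at most $1/2$: on an $\ell_1$-sum the operator norm is the supremum of the norms of the columns, and on a $c_0$-sum it is the supremum of the norms of the rows. The compression therefore has an inverse of norm at most $2$, and $\E(\Lambda,X)$ is isometric to $\E(\Gamma,X)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

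\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $T\in\Bop(\E(\Gamma,X))$ and apply the PFP of $X$ to each $Q_\gamma TJ_\gamma$. We obtain $T'\in\{T,\Id-T\}$, a set $H$ of cardinality $\kappa$ and a constant $M$ such that
\[
U_\gamma Q_\gamma T'J_\gamma V_\gamma=\Id_X,\qquad \norm{V_\gamma}\le1,\qquad\norm{U_\gamma}\le M\qquad(\gamma\in H).
\]
In the uniform case $M$ does not depend on $T$; in the other case it exists because $\cf(\kappa)>\omega$. Let $U$ and $V$ be the corresponding diagonal operators, and apply Proposition~\ref{prop:diagonal} to $UT'V$ on $\E(H,X)$. The identity factors through $T'$ with constant $2KM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P$ be a projection on $Z=\ell_1(\Gamma,Y)$. By Lemma~\ref{lem:support} with $\lambda=\omega_1$, each $PJ_\gamma$ has range supported on a countable set. As in \cite[Section~4]{AK}, we recursively choose disjoint countably infinite sets $\Gamma_\alpha$, $\alpha<\kappa$, such that $\ell_1(\Delta_\alpha,Y)$ is $P$-invariant for each $\Delta_\alpha=\bigcup_{\beta<\alpha}\Gamma_\beta$. To obtain $\Gamma_\alpha$, take a countably infinite set disjoint from $\Delta_\alpha$, close it under the supports of the operators $PJ_\gamma$, and remove $\Delta_\alpha$.

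The compression of $P$ to $\ell_1(\Gamma_\alpha,Y)$ is the operator induced on $\ell_1(\Delta_{\alpha+1},Y)/\ell_1(\Delta_\alpha,Y)$, so it is a projection. By hypothesis, there are $P'\in\{P,\Id-P\}$, a constant $M$ and a set $H$ of cardinality $\kappa$ such that, for $\alpha\in H$, the range of the compression of $P'$ is $M$-isomorphic to $\ell_1(\N,Y)$. Hence there are $V_\alpha\colon Y\to\ell_1(\Gamma_\alpha,Y)$ and $U_\alpha\colon\ell_1(\Gamma_\alpha,Y)\to Y$ with
\[
U_\alpha R_{\Gamma_\alpha}P'V_\alpha=\Id_Y,\qquad\norm{V_\alpha}\le1,\qquad\norm{U_\alpha}\le M\norm{P'} .
\]
Summing these operators over $H$ and applying Proposition~\ref{prop:diagonal}, we factor $\Id_Z$ through $P'$. Thus $P'Z\simeq Z$. In the uniform case all constants are bounded in terms of $\norm P$.
\end{proof}

\section{Symmetric bases and the first uncountable cardinal}\label{sec:symmetric}

In this section $X$ has a normalised $1$-symmetric basis $(e_n)$, and $Z=\ell_1(\Gamma,X)$. Put $\one_k=e_1+\dots+e_k$ and $\phi(k)=\norm{\one_k}$. If the basis is equivalent to that of $\ell_1$, then $Z\simeq\ell_1(\Gamma)$, which has the UPFP by Theorem~\ref{thm:A} with scalar summands or, for countable $\Gamma$, by \cite[Section~3]{AK}. We exclude this case from now on. Then $\phi(k)=o(k)$ and $(e_n)$ is weakly null.

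\begin{lemma}\label{lem:tight}
For every operator $S\colon X\to Z$ and every $\eps>0$ there is a finite $F\subseteq\Gamma$ with $\sup_n\norm{R_{\Gamma\setminus F}Se_n}\le\eps$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $n_j$ and disjoint finite sets $F_j$ with $\norm{R_{F_j}Se_{n_j}}>\eps$. Then \eqref{eq:average} gives $k\eps\le\norm S\phi(k)$ for all $k$, which is impossible.
\end{proof}

\subsection{Index sets of size less than \texorpdfstring{$\mathfrak b$}{b}}

For countable $\Gamma$ the primariness of $Z$ is due to Capon \cite{Cap}. We carry out the gliding-hump argument of Casazza and Lin \cite{CL} in all summands at once.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Let $T\in\Bop(Z)$ and $y_{\alpha,n}=TJ_\alpha e_n$. For $\Omega\subseteq\Gamma\times\N$, let $P_\Omega$ be the projection onto the span of the vectors $J_\beta e_i$ with $(\beta,i)\in\Omega$. By Lemma~\ref{lem:tight} and weak nullity, for each $\alpha$ there is $h_\alpha\in\N^\N$ such that, for all $r$,
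\[
\norm{P_{\Gamma\times[1,r]}y_{\alpha,n}}<1/r\quad(n\ge h_\alpha(r)),\qquad
\norm{P_{\Gamma\times[h_\alpha(r),\infty)}y_{\alpha,r}}<1/r .
\]
Since $|\Gamma|<\mathfrak b$, some $h$ eventually dominates every $h_\alpha$. Choose $M=\{r_1<r_2<\cdots\}$ with $r_{i+1}\ge h(r_i)$. Then, for each $\alpha$,
\[
\norm{P_{\Gamma\times(M\setminus\{n\})}y_{\alpha,n}}\to0\qquad(n\to\infty,\ n\in M).
\]
Choose almost disjoint infinite sets $M_\alpha\subseteq M$, $\alpha\in\Gamma$, and let $\Omega=\bigcup_\alpha\{\alpha\}\times M_\alpha$. For large $n\in M_\alpha$, the indices $\beta\ne\alpha$ with $n\in M_\beta$ avoid any prescribed finite set. So Lemma~\ref{lem:tight} yields
\[
\norm{P_{\Omega\setminus\{(\alpha,n)\}}y_{\alpha,n}}\to0\qquad(n\to\infty,\ n\in M_\alpha).
\]
These norms do not increase when $\Omega$ is made smaller, and they are the same for $\Id-T$. Shrinking each $M_\alpha$, we may assume that their sum over $n\in M_\alpha$ is less than $1/4$. Shrink the sets $M_\alpha$ once more and pass to $|\Gamma|$ many indices $\alpha$, so that one operator $T'\in\{T,\Id-T\}$ has all its diagonal entries on $\Omega$ of modulus at least $1/2$. The compression of $T'$ to $P_\Omega Z$ is within $1/4$ of its diagonal, so it has an inverse of norm at most $4$. Finally, $P_\Omega Z$ is isometric to $Z$.
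\end{proof}

\subsection{The Lorentz space}

For $m\ge1$ put
\[
d_m=4^{m^2},\qquad h_m=4^m,\qquad L_m=2^{d_m},\qquad c_m=2^{-h_m}.
\]
Let $g\colon[0,\infty)\to[0,\infty)$ be the continuous function with $g(0)=0$ which has slope $h_m/d_m$ on $[2d_m,3d_m]$ and slope zero elsewhere. Put $\phi_0(0)=0$ and $\phi_0(n)=2^{g(\log_2n)}$. The slopes are at most $1$ and tend to zero. Hence $\phi_0$ is non-decreasing and unbounded, while $\phi_0(n)/n$ is non-increasing and tends to zero. The least concave majorant $\phi$ of $\phi_0$ therefore satisfies $\phi_0\le\phi\le2\phi_0$, $\phi(0)=0$ and $\phi(1)=1$.

For the rest of this section, $X=d(w,1)$ with $w_n=\phi(n)-\phi(n-1)$. If $x^*$ is the non-increasing rearrangement of $|x|$, then
\begin{equation}\label{eq:lorentz}
\norm x=\sum_nw_nx^*_n=\int_0^\infty\phi\bigl(\#\{i:|x_i|>t\}\bigr)\,dt .
\end{equation}

\begin{lemma}\label{lem:phi}
The intervals $[L_m,L_m^3]$ are pairwise disjoint, and for all $m,n\in\N$:
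\begin{enumerate}[label=\textup{(\alph*)}]
\item $c_m\phi(L_mn)\le2\phi(n)$, and $c_m\phi(L_mn)\le2\cdot4^{-m}\phi(n)$ if $n\notin[L_m,L_m^3]$;
\item $c_m\phi(L_m^3)\ge\phi(L_m^2)/2$;
\item $\phi(L_m^3n)\le4\phi(L_m^3)\phi(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjointness follows from $d_{m+1}>3d_m$. Beyond $3d_m$ the slope of $g$ is at most $h_{m+1}/d_{m+1}=4^{-m}/d_m$. So the intervals $[2d_j,3d_j]$ with $j>m$ contribute at most $1$ to the increase of $g$ over any interval of length $3d_m$.

If $t\in[d_m,3d_m]$, then $[t,t+d_m]$ meets no interval $[2d_j,3d_j]$ with $j\ne m$. Hence $g(t+d_m)-g(t)\le h_m$, with equality at $t=2d_m$. For all other $t$,
\[
g(t+d_m)-g(t)\le\sum_{j<m}h_j+1\le h_m/2\le h_m-2m .
\]
Finally, $g(t+3d_m)-g(t)\le\sum_{j\le m}h_j+1=g(3d_m)+1$ for every $t$. Exponentiate and use $\phi_0\le\phi\le2\phi_0$.
\end{proof}

Let $D_L$ be the dilation on $X$ which repeats each coordinate $L$ times, and let $s_m=c_mD_{L_m}$. By \eqref{eq:lorentz} and Lemma~\ref{lem:phi},
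\begin{equation}\label{eq:column}
\sum_m\norm{s_mx}\le3\norm x,\qquad \norm{D_{L_m^3}x}\le4\phi(L_m^3)\norm x\qquad(x\in X).
\end{equation}
The point of the construction is that the $s_m$ are pointwise summable although each of them has norm at least $1/2$ on the span of every subsequence of the basis.

Call an operator $S\colon X\to Z$ \emph{spreading}, with \emph{profile} $(v_\gamma)$, if for each $\gamma$ the vectors $Q_\gamma Se_n$, $n\in\N$, are disjointly supported and have the same rearrangement $v_\gamma$. In that case $\sum_\gamma\norm{v_\gamma}\le\norm S$ and
\begin{equation}\label{eq:commute}
\norm{D_LQ_\gamma S\one_k}=\norm{D_{Lk}v_\gamma}=\norm{Q_\gamma S\one_{Lk}} .
\end{equation}
Summing over $\gamma$, we get
\begin{equation}\label{eq:scale}
\sum_\gamma\norm{s_mQ_\gamma S\one_k}=c_m\norm{S\one_{L_mk}}\le\norm S\,c_m\phi(L_mk).
\end{equation}

\begin{lemma}\label{lem:profile}
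Let $S\colon X\to Z$ be an operator and $\eps>0$. There are an isometric embedding $\iota\colon X\to X$, of the form $\iota e_i=e_{n_i}$, and a spreading operator $S'$ with $\norm{S'-S\iota}<\eps$.
\end{lemma}

\begin{proof}
The vectors $y_n=Se_n$ are coordinatewise null and are supported on a common countable subset of $\Gamma$. Passing to a subsequence, assume that for every $\gamma$ the sequence $(Q_\gamma y_n)^*$ converges pointwise to some $v_\gamma$. Then $v_\gamma\in X$ by Fatou's lemma.

We claim that the convergence is in norm. Fix $\gamma$, write $x_n=Q_\gamma y_n$, and suppose that $\norm{x_n^*-v_\gamma}$ is bounded away from zero along a subsequence. Choose $r_n\to\infty$ so slowly that $x_n^*1_{[1,r_n]}\to v_\gamma$ in norm. Let $x_n'$ be $x_n$ with its $r_n$ largest coordinates deleted. Then $\norm{x'_n}$ is eventually bounded away from zero, while $\norm{x_n'}_\infty\le\norm S/\phi(r_n)\to0$. Along a further subsequence there are successive finite intervals $I_n$ with $\sum_n\norm{x_n-x_n1_{I_n}}<\infty$. Every seminormalised block sequence in $d(w,1)$ whose coefficients tend to zero has a subsequence equivalent to the basis of $\ell_1$ \cite[Proposition~4.e.3]{LT}. This applies to $(x_n'1_{I_n})$. However, for finite sets $G$,
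\[
\Bigl\|\sum_{n\in G}x'_n1_{I_n}\Bigr\|\le\Bigl\|\sum_{n\in G}x_n1_{I_n}\Bigr\|\le\norm S\phi(|G|)+O(1)=o(|G|).
\]
This contradiction proves the claim. Together with Lemma~\ref{lem:tight}, it gives $\sum_\gamma\norm{v_\gamma}\le\norm S$ and $\sum_\gamma\norm{(Q_\gamma y_n)^*-v_\gamma}\to0$.

Fix $\eps_i>0$ with $3\sum_i\eps_i<\eps$. For each $i$, choose initial segments $v^i_\gamma$ of $v_\gamma$, with finitely many non-zero entries in total, such that $\sum_\gamma\norm{v_\gamma-v_\gamma^i}<\eps_i$. For large $n$, place the non-zero entries of $v_\gamma^i$ at the positions, and with the signs, of the largest coordinates of $Q_\gamma y_n$. The resulting vector is within $2\eps_i$ of $y_n$. These positions tend to infinity with $n$, because $(y_n)$ is coordinatewise null. We may thus choose $n_1<n_2<\cdots$ so that the positions used for $n_1,n_2,\dots$ lie in successive intervals of $\N$ separated by gaps. Split the union of the gaps into infinitely many infinite sets, and use the $i$th set for the entries of $v_\gamma-v^i_\gamma$. We obtain $z_i$ with $\norm{z_i-y_{n_i}}<3\eps_i$, and $S'e_i=z_i$ defines the required operator.
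\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(ii): an operator with no small compression}

Assume $\CH$ and let $\Gamma=\omega_1$. Since $X$ is separable, there are $\mathfrak c=\omega_1$ operators $X\to Z$ of norm at most one. Enumerate them as $(G_\xi)_{\xi<\omega_1}$, with $G_0=0$. Apply the Hewitt--Marczewski--Pondiczery theorem to the countable discrete spaces $[0,\alpha]$, and repeat each point of a countable dense set infinitely often. We obtain functions $f_m\in\prod_{\alpha<\omega_1}[0,\alpha]$, $m\in\N$, such that each admissible assignment of values at finitely many $\alpha$ is realised by infinitely many $f_m$. For $r\in\N$ define
\[
N_rz=\sum_{\gamma<\omega_1}\sum_{m\ge r}G_{f_m(\gamma)}s_mQ_\gamma z\quad(z\in Z),\qquad \eta_r=2\sum_{m\ge r}4^{-m}.
\]
By \eqref{eq:column}, $\norm{N_r}\le3$.

\begin{proposition}\label{prop:Nr}
We have $\nu(N_r)\le\eta_r$. If $A,B\in\Bop(Z)$ satisfy $AB=\Id$ and $\norm A\norm B\le K$, then
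\[
\norm{AN_rB}\ge\frac1{2K}-K\eta_r .
\]
\end{proposition}

\begin{proof}
Suppose that $UN_rV=\Id$, and let $S$ be a spreading operator within $\eps$ of $VJ_0\iota$, as in Lemma~\ref{lem:profile}. By \eqref{eq:scale} with $k=1$ and Lemma~\ref{lem:phi}(a), $\norm{N_rSe_1}\le\eta_r\norm S$. Hence
\[
1=\norm{UN_rVJ_0\iota e_1}\le\norm U\bigl(\eta_r(\norm V+\eps)+3\eps\bigr).
\]
Letting $\eps\to0$ proves the first assertion.

For the second, assume that $\norm B=1$ and $\norm A\le K$. For $i<\omega$ write $BJ_i=G_{\xi_i}$, so that
\begin{equation}\label{eq:guess}
AG_{\xi_i}=J_i .
\end{equation}
Let $\Delta$ be a countable initial segment of $\omega_1$ containing all $\xi_i$. The operator $AR_\Delta$ has separable range, so $Q_\beta AR_\Delta=0$ for some $\beta$. Then $Q_\beta AR_{\Gamma\setminus\Delta}BJ_\beta=\Id_X$. Fix a small $\eps>0$, and let $S$ be a spreading operator within $\eps$ of $BJ_\beta\iota$, with profile $(v_\gamma)$. Then $\norm S\le1+\eps$ and
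\begin{equation}\label{eq:below}
\norm{R_{\Gamma\setminus\Delta}Sx}\ge(1/K-\eps)\norm x\qquad(x\in X).
\end{equation}
Choose a finite $F\subseteq\Gamma$ with $\sum_{\gamma\notin F}\norm{v_\gamma}<\eps$, and list $F\setminus\Delta$ as $\alpha_1,\dots,\alpha_l$. Since $\xi_i<\alpha_i$, there is $m\ge r$ such that $f_m(\alpha_i)=\xi_i$ for $1\le i\le l$ and $f_m=0$ on $F\cap\Delta$. Put
\[
k=L_m^2,\qquad y_\gamma=Q_\gamma S\one_k,\qquad\rho=c_m\phi(L_m^3)\ge\phi(k)/2 .
\]
By \eqref{eq:guess} and the choice of $m$,
\begin{equation}\label{eq:split}
AN_rS\one_k=\sum_{i=1}^lJ_is_my_{\alpha_i}+A\sum_{\gamma\notin F}G_{f_m(\gamma)}s_my_\gamma+A\sum_{\substack{j\ge r\\ j\ne m}}\sum_\gamma G_{f_j(\gamma)}s_jy_\gamma .
\end{equation}
We estimate the three sums. By \eqref{eq:commute} and \eqref{eq:column},
\[
\sum_{\gamma\notin F}\norm{s_my_\gamma}=c_m\sum_{\gamma\notin F}\norm{D_{L_m^3}v_\gamma}\le4\eps\rho .
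\]
Consequently, by \eqref{eq:commute} and \eqref{eq:below}, the first sum in \eqref{eq:split} has norm
\[
\sum_{i=1}^l\norm{s_my_{\alpha_i}}\ge c_m\norm{R_{\Gamma\setminus\Delta}S\one_{L_m^3}}-4\eps\rho\ge(1/K-5\eps)\rho .
\]
For $j\ne m$ we have $k\notin[L_j,L_j^3]$, so \eqref{eq:scale} and Lemma~\ref{lem:phi}(a) give
\[
\sum_{j\ge r,\ j\ne m}\sum_\gamma\norm{s_jy_\gamma}\le(1+\eps)\eta_r\phi(k).
\]
On the other hand, $\norm{AN_rS\one_k}\le(\norm{AN_rB}+3K\eps)\phi(k)$. Dividing by $\phi(k)$, we obtain
\[
\norm{AN_rB}+3K\eps\ge\tfrac12(1/K-5\eps-4K\eps)-K(1+\eps)\eta_r .
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Suppose that $Z$ has the $C$-PFP. Put $K=C^2$ and $t=4K(1+C)$, and choose $r$ with $tK\eta_r<1$. Lemma~\ref{lem:compress} provides $A,B$ with $AB=\Id$, $\norm A\norm B\le K$ and $\norm{AN_rB}\le1/(4K)$. But $K\eta_r<1/t<1/(4K)$, so Proposition~\ref{prop:Nr} gives $\norm{AN_rB}>1/(4K)$.
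\end{proof}

\section{PFP and UPFP in spaces with prescribed operators}\label{sec:realisation}

The construction in this section combines three known ideas. Operators on $C_0[0,\omega_1)$ and on the long James space act as scalars on a club set \cite{LW,KKL,KK}. Incomparable James-type norms can impose algebraic relations on operators, as in Read's space \cite{Read}. Finally, an algebra can be recovered from a module with distinguished subspaces, as in Corner's work \cite{Cor}.

\subsection{A realisation theorem}

Fix the following data: a separable unital Banach algebra $\A$ with $\norm1=1$; a homomorphism $\chi\colon\A\to\K$, possibly zero; a non-empty set $I$ with $|I|\le\mathfrak c$; a regular cardinal $\theta>\mathfrak c$; and $\E$. Let
\[
\D=\{(a_i)\in\ell_\infty(I,\A):\chi(a_i)\text{ does not depend on }i\}.
\]
For $a\in\D$ we write $\chi(a)$ for this common value. If $I$ is a singleton, then $\D=\A$.

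\begin{theorem}\label{thm:real}
There are a Banach space $X$ and contractive unital homomorphisms $\D\to\Bop(X)$, $a\mapsto M_a$, and $\Bop(X)\to\D$, $T\mapsto\widehat T$, with the following properties: $\widehat{M_a}=a$ for all $a$, and for each $T$ there are contractions $U,V$ with $UTV=M_{\widehat T}$. Consequently, $X$ has the PFP, or the $C$-PFP, if and only if $\D$ does.
\end{theorem}

\runinhead{The space}
Let $W_0=\A\oplus_\infty\A$. For $w=(w_i)\in\E(I,W_0)$ with $w_i=(x_i,y_i)$, put $\tau_i(w)=\chi(x_i)$. Let $W$ consist of those $w$ for which
\[
\norm w=\max\Bigl\{\norm w_{\E(I,W_0)},\ \sum_i|\tau_i(w)|\Bigr\}<\infty ,
\]
and put $\tau=\sum_i\tau_i\in W^*$. The finitely supported vectors are dense in $W$, so $W$ has density at most $\mathfrak c$. The algebra $\D$ acts contractively on $W$ by left multiplication.

For a function $f$ from $\theta$ into a normed space and $k\in\N$, let
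\[
|f|_k=\frac1{\sqrt{k!}}\sup\Bigl\{\Bigl\|\sum_{l=1}^{k!}\eps_l\bigl(f(\alpha_l)-f(\alpha_{l-1})\bigr)\Bigr\|:\alpha_0\le\dots\le\alpha_{k!},\ |\eps_l|\le1\Bigr\}.
\]
An indicator function with $n$ jumps has $|\cdot|_k$-value $\min(n,k!)/\sqrt{k!}\le\sqrt n$. In particular, for $k\ge2$ the function $g_k=1_{\{1,3,\dots,k!-1\}}/\sqrt{k!}$ satisfies
\begin{equation}\label{eq:gk}
|g_k|_k=1,\qquad |g_k|_j\le k^{-1/2}\quad(j\ne k),\qquad\norm{g_k}_\infty\le k^{-1/2}.
\end{equation}

Let $\Pi$ be the following countable set of contractive left module maps $W_0\to\A$: the map $(x,y)\mapsto x$, and the maps $(x,y)\mapsto(y-xb)/2$, where $b$ runs through a countable dense subset of the unit ball of $\A$ containing $0$ and $1$. Since $|I|\le\mathfrak c$, there is a countable family $\mathcal H$ of subsets of $I$, with $I\in\mathcal H$, such that for distinct $i,j\in I$ some member contains $i$ but not $j$. Let $(\pi_k,H_k)$, $k$ even, list $\Pi\times\mathcal H$ with each pair occurring infinitely often. For $f=(f_i)\colon\theta\to W$ put
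\begin{align*}
\norm f_i&=\max\Bigl\{\sup_\alpha\norm{f_i(\alpha)},\ \sup\{|\pi_kf_i|_k:k\text{ even},\ i\in H_k\}\Bigr\},\\
\norm f&=\max\Bigl\{\bigl\|(\norm f_i)_{i\in I}\bigr\|_{\E},\ \sup_\alpha\sum_i|\tau_if(\alpha)|,\ \sup_{k\text{ odd}}|\tau f|_k\Bigr\}.
\end{align*}
Let $X$ be the closed linear span of the functions $1_{[0,\alpha]}w$, for $\alpha<\theta$ and $w\in W$, in the Banach space of all functions of finite norm. Then $\norm{f(\alpha)}\le\norm f$ and $\norm{1_{[0,\alpha]}w}=\norm w$. Every $f\in X$ is continuous and has bounded support. The formula $(M_af)(\alpha)=af(\alpha)$ defines a contractive unital homomorphism $\D\to\Bop(X)$.

If $G$ is a union of $n$ disjoint intervals of the form $(\alpha,\alpha']$, then $\norm{1_Gw}\le\sqrt{2n}\norm w$. It follows that, for $\psi\in X^*$, $w\in W$ and $\eta>0$,
\begin{equation}\label{eq:intervals}
\text{only finitely many disjoint intervals $G=(\alpha,\alpha']$ can satisfy }|\psi(1_Gw)|>\eta .
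\end{equation}

\begin{lemma}\label{lem:club}
For every $T\in\Bop(X)$ there are $a\in\Bop(W)$ with $\norm a\le\norm T$ and a club set $D\subseteq\theta$ such that $(Tf)(\beta)=af(\beta)$ for all $f\in X$ and $\beta\in D$.
\end{lemma}

\begin{proof}
Fix $w\in W$ and $\psi\in W^*$, and put $t(\alpha,\beta)=\psi\bigl((T1_{[0,\alpha]}w)(\beta)\bigr)$. By \eqref{eq:intervals}, for each $\beta$ this is eventually constant in $\alpha$, with value $t(\beta)$, say. Since $\theta$ is regular, on each bounded interval $t(\cdot)$ agrees with some $t(\alpha,\cdot)$. Thus $t(\cdot)$ is continuous, and hence eventually equal to a constant $t_\infty$. Each $t(\alpha,\cdot)$ has bounded support. So for all $\beta$ in a club set we have $t(\beta)=t_\infty$, and $t(\alpha,\beta)=0$ whenever $\alpha<\beta$.

Suppose that, for stationarily many limit ordinals $\beta$, there is $\alpha\ge\beta$ with $t(\alpha,\beta)\ne t(\beta)$. For each such $\beta$ there is an interval $G_\beta=(\alpha,\alpha']$, with $\alpha\ge\beta$, such that $\psi\circ(T1_{G_\beta}w)$ is non-zero at $\beta$. By continuity it is also non-zero at some $\gamma<\beta$. By Fodor's lemma, one $\gamma$ serves for unboundedly many $\beta$. Uncountably many of the corresponding intervals are disjoint, contrary to \eqref{eq:intervals}.

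Hence $t(\alpha,\beta)=t_\infty1_{[0,\alpha]}(\beta)$ for all $\alpha$ and all $\beta$ in a club set. Let $D$ be the intersection of these club sets as $w$ runs through a dense subset of $W$ and $\psi$ through a total subset of $W^*$, both of size at most $\mathfrak c<\theta$. Then $aw=(T1_{[0,\beta]}w)(\beta)$ does not depend on $\beta\in D$, and the required identity follows by linearity and density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $T$, $a$ and $D$ be as in Lemma~\ref{lem:club}. Let $d\colon\theta\to D$ be the increasing enumeration of $D$, and put $d'(\xi)=\min\{\eta:d(\eta)\ge\xi\}$. Composition with a non-decreasing map does not increase the norm. Since $D$ is closed, composition with $d$ or $d'$ takes each $1_{[0,\alpha]}$ to a function of the same form or to zero. So $Uf=f\circ d$ and $Vf=f\circ d'$ are contractions on $X$. As $d'\circ d$ is the identity, $UTVf=a\circ f$. In particular,
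\begin{equation}\label{eq:mult}
\norm{g_k\,aw}\le\norm T\norm{g_kw}\qquad(k\ge2,\ w\in W).
\end{equation}

We show that $a$ is multiplication by an element of $\D$. Let $w$ be supported on a single $j\in I$, and let $(\pi,H)\in\Pi\times\mathcal H$ satisfy $j\notin H$ or $\pi w_j=0$. If $(\pi_k,H_k)=(\pi,H)$, then by \eqref{eq:gk}
\[
\norm{g_kw}\le k^{-1/2}\norm w,\qquad \norm{g_k\,aw}\ge\norm{\pi(aw)_i}\quad(i\in H).
\]
There are infinitely many such $k$, so \eqref{eq:mult} gives $\pi(aw)_i=0$ for $i\in H$.

Taking $H$ to contain $i$ but not $j$, we see that $aw$ is supported on $j$. Taking $H=I$, we see that the operator induced by $a$ on the $j$th copy of $W_0$ preserves the kernel of every $\pi\in\Pi$. Because it preserves $\{x=0\}$, $\{y=0\}$ and $\{y=x\}$, it has the form $S\oplus S$. Because it preserves $\{y=xb\}$, we have $S(b)=S(1)b$ for a dense set of $b$ in the unit ball. Thus it is left multiplication by $a_j=S(1)$, and $\norm{a_j}\le\norm T$.

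Next, let $w$ equal $(1,0)$ at $i$ and $(-1,0)$ at $j\ne i$, and vanish elsewhere. Then $\tau(w)=0$, so $\norm{g_kw}\le k^{-1/2}\norm w$ for odd $k\ge3$, while $\norm{g_k\,aw}\ge|\tau(aw)|$. By \eqref{eq:mult}, $\chi(a_i)-\chi(a_j)=\tau(aw)=0$.

Therefore $\widehat T=(a_i)$ belongs to $\D$, and $UTV=M_{\widehat T}$. Since any two club sets meet in a club set, $T\mapsto\widehat T$ is a well-defined homomorphism, and clearly $\widehat{M_b}=b$ for $b\in\D$. Finally, a factorisation $u\widehat Tv=1$ lifts to $(M_uU)T(VM_v)=\Id$, and a factorisation of $\Id$ through $M_b$ descends to a factorisation of $1$ through $b$, in both cases without increasing the constant.
\end{proof}

\begin{corollary}\label{cor:notprimary}
There is a Banach space with the $2^+$-PFP which is not primary.
\end{corollary}

\begin{proof}
Let $\A$ be the Cuntz algebra $\mathcal O_\infty$, regarded as an algebra over $\K$, let $\chi=0$, and let $I$ be a singleton. We use two facts from \cite{Cun}: every non-zero hereditary subalgebra of $\mathcal O_\infty$ contains the range projection of an isometry, and $K_0(\mathcal O_\infty)\cong\mathbb Z$ is generated by $[1]$. By the first fact, for $a\ne0$ and $0<\eps<1$ there is an isometry $v$ with $v^*a^*av\ge(1-\eps)^2\norm a^2$. So $av$ has a left inverse of norm at most $1/((1-\eps)\norm a)$. Since $\max(\norm a,\norm{1-a})\ge1/2$, the algebra $\A$ has the $2^+$-PFP, and so does $X$.

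Let $p$ be the sum of the range projections of two of the generating isometries. Then $[p]=2[1]$ and $[1-p]=-[1]$. If the range of $M_p$ were isomorphic to $X$, we could write $M_p=VU$ with $UV=\Id$. Passing to $\A$ would give $[p]=[1]$, which is false. The same argument applies to $1-p$.
\end{proof}

\subsection{Operators on sums}

From now on $\chi\ne0$, $\Gamma$ is infinite, $\theta>|\Gamma|$, and $Z=\E(\Gamma,X)$. Given $T\in\Bop(Z)$, choose one club set $D$ which works in Lemma~\ref{lem:club} for all the entries $T_{\gamma\delta}=Q_\gamma TJ_\delta$. Evaluation at $\beta\in D$ maps $Z$ contractively onto $\E(\Gamma,W)$, and has the isometric right inverse $w\mapsto1_{[0,\beta]}w$. It intertwines $T$ with the matrix $(\widehat{T_{\gamma\delta}})$. This matrix therefore defines an operator on $\E(\Gamma,W)$ of norm at most $\norm T$, and it depends multiplicatively on $T$.

Restrict this operator to the vectors of the form $(x,0)$ in the $i$th copy of $W_0$, and then pass to the quotient given by $\chi$. We obtain contractive unital homomorphisms
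\[
T\mapsto T^{(i)}=\bigl((\widehat{T_{\gamma\delta}})_i\bigr)\in\Bop(\E(\Gamma,\A)),\qquad
T\mapsto T^0=\bigl(\chi(\widehat{T_{\gamma\delta}})\bigr)\in\Bop(\E(\Gamma)).
\]
Each $T^{(i)}$ commutes with right multiplication by elements of $\A$, and all of them induce the \emph{same} scalar operator $T^0$. If $T^0=0$, then $\nu(T)=0$.

\subsection{Proof of Theorem~\ref{thm:D}}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
\emph{The algebra.} Let $Y=\E(\{0\}\cup\N^2)$, with unit vectors $e_0$ and $e_{j,l}$. Call $\{j\}\times\N$ the $j$th row, and let $\mathcal J_k$ be the set of operators on $Y$ whose range is supported on the first $k$ rows. Define $q_j\in\mathcal J_j$ by $q_jy=e_0^*(y)e_{j,1}$. Let $v_k$ be the isometry induced by a map which sends the first $k+1$ rows bijectively onto row $k+1$ and fixes all other indices. Let $u_k$ be its contractive left inverse which vanishes on the first $k$ rows. Then $u_k-1,v_k-1\in\mathcal J_{k+1}$ and $u_k\mathcal J_k=0$.

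Let $\A$ be the closed unital algebra generated by all $q_j,u_k,v_k$, and put $\chi(a)=e_0^*(ae_0)$. For each $a\in\A$, the operator $a-\chi(a)1$ lies in the closure of $\bigcup_k\mathcal J_k$. Hence $\chi$ is a character with $\chi(u_k)=\chi(v_k)=1$ and $\chi(q_j)=0$. Moreover,
\begin{equation}\label{eq:algebra}
u_kav_k\to\chi(a)1,\qquad q_ja=\chi(a)q_j,\qquad\Bigl\|\sum_jt_jq_j\Bigr\|=\norm{(t_j)}_{\E}.
\end{equation}

Let $I$ be the set of pairs $(\zeta,\sigma)$, where $\zeta$ is in the unit ball of $\E(\Gamma)$ and $\sigma\colon\N\to\Gamma$ is injective. Then $|I|=\mathfrak c$. Given $a\in\D$ and $\eps>0$, choose $k(i)$ with $\norm{u_{k(i)}a_iv_{k(i)}-\chi(a)1}\le\eps$. The families $u=(u_{k(i)})$ and $v=(v_{k(i)})$ are norm-one elements of $\D$, and $\norm{uav-\chi(a)1}\le\eps$. One of $\chi(a)$ and $\chi(1-a)$ has modulus at least $1/2$, so $\D$ has the $2^+$-PFP. By Theorem~\ref{thm:real}, so does $X$.

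\smallskip\noindent\emph{The operator.} For $z=(z_\gamma)\in Z$ and $i=(\zeta,\sigma)\in I$, define the $i$th component of $(Nz)_\gamma$ by
\[
(Nz)_{\gamma,i}=\zeta(\gamma)\sum_jq_j\,z_{\sigma(j),i}.
\]
Initially we take $z$ in the dense span of the vectors $J_\delta(1_{[0,\alpha]}w)$ with $w$ finitely supported, so that $Nz\in Z$. By \eqref{eq:algebra}, $\norm{\sum_jq_jx_j}\le\norm{(\norm{x_j})_j}_\E$ for $x_j\in\A$. The seminorm $\norm\cdot_i$ is a supremum of norms of left module maps into $\A$, so
\[
\norm{(Nz)_\gamma}_i\le|\zeta(\gamma)|\,\bigl\|(\norm{z_\delta}_i)_{\delta\in\Gamma}\bigr\|_\E .
\]
All the $\tau_i$ vanish on the values of $(Nz)_\gamma$. Taking $\E$-norms over $\gamma$ and $i$, and interchanging the order, we get $\norm{Nz}\le\norm z$. Thus $N$ extends to a contraction on $Z$. Each entry of $N$ is an operator $M_a$ with $\chi(a)=0$. Hence $N^0=0$ and $\nu(N)=0$. For $i=(\zeta,\sigma)$ and $x\in\E(\Gamma,\A)$,
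\begin{equation}\label{eq:Ni}
(N^{(i)}x)_\gamma=\zeta(\gamma)\sum_j\chi(x_{\sigma(j)})q_j .
\end{equation}

\smallskip\noindent\emph{No compression of $N$ is small.} Let $AB=\Id_Z$ with $\norm B=1$ and $\norm A\le K$. We claim that $\norm{ANB}\ge1/K$. By Lemma~\ref{lem:compress}, this shows that $Z$ fails the UPFP.

Choose distinct $\gamma_0,\gamma_1,\ldots\in\Gamma$ and put $\zeta_n=B^0e_{\gamma_n}$, so that $A^0\zeta_n=e_{\gamma_n}$. Choose an injective $\sigma$ whose range contains the supports of all $\zeta_n$, and let $i=(\zeta_0,\sigma)$. Let $a\in\A$ be the $\gamma_0$th coordinate of $A^{(i)}\bigl((\zeta_0(\gamma)1)_\gamma\bigr)$. Then $\chi(a)=1$. By \eqref{eq:Ni}, the $(\gamma_0,\gamma_n)$ entry of $(ANB)^{(i)}$ equals
\[
a\sum_j\zeta_n(\sigma(j))q_j .
\]
Given $\eps>0$, choose $k$ such that $a-1$ is within $\eps$ of $\mathcal J_k$. Apply the displayed entry to $e_0$ and discard the first $k$ rows. With $F=\sigma(\{1,\dots,k\})$, this gives
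\[
\norm{ANB}\ge\norm{R_{\Gamma\setminus F}\zeta_n}-\eps\qquad(n\in\N).
\]
Now $e_{\gamma_n}^*(A^0\zeta_n)=1$, whereas $e_{\gamma_n}^*(A^0R_F\zeta_n)\to0$ because the finitely many vectors $A^0e_\delta$, $\delta\in F$, belong to $c_0(\Gamma)$. Therefore $\liminf_n\norm{R_{\Gamma\setminus F}\zeta_n}\ge1/K$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
For $m\ge2$, let $t_m$ be twice the nilpotent shift on $\ell_1^m$, so that $\norm{t_m}=2$ and $\norm{(1-t_m)^{-1}}=2^m-1$. Let $\mathcal R_m$ be the span of the positive powers of $t_m$, and put
\[
\A=\K1+\Bigl(\bigoplus_m\mathcal R_m\Bigr)_{c_0}\subseteq\Bigl(\bigoplus_m\Bop(\ell_1^m)\Bigr)_{\ell_\infty}.
\]
Let $\chi$ be the coefficient of $1$, and let $I=\{i\}$ be a singleton. The algebra $\A$ is commutative, and every $a$ with $\chi(a)\ne0$ is invertible. So $\A$ has the PFP. Put $a_l=(t_2,\dots,t_l,0,0,\dots)$. Then $\chi(a_l)=0$ and $\norm{(1-a_l)^{-1}}\ge2^l-1$, so $\A$ fails the UPFP. By Theorem~\ref{thm:real}, $X$ has the PFP and fails the UPFP.

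Partition $\Gamma$ into sets $\Gamma_l$, $l\ge2$, each of cardinality less than $|\Gamma|$. Let $T\in\Bop(Z)$ be the diagonal operator whose entries on $\Gamma_l$ equal $M_{a_l}$. Since $T^0=0$, the identity does not factor through $T$. Suppose that $U(\Id-T)V=\Id$. Fix $m$, put $\Delta=\bigcup_{l<m}\Gamma_l$, and let $u_{\gamma\delta},v_{\gamma\delta}\in\K1+\mathcal R_m$ be the $m$th coordinates of the entries of $U^{(i)}$ and $V^{(i)}$. For each $\gamma$, commutativity gives
\[
1=(1-t_m)\sum_{\delta\in\Gamma}u_{\gamma\delta}v_{\delta\gamma}+t_m\sum_{\delta\in\Delta}u_{\gamma\delta}v_{\delta\gamma}.
\]
The first sum is a coordinate of an entry of $(UV)^{(i)}$, so its norm is at most $\norm U\norm V$. The second sum is arbitrarily small for suitable $\gamma$. Indeed, each column $(u_{\gamma\delta})_\gamma$ tends to zero. If $\Gamma$ is countable, then $\Delta$ is finite. Otherwise, the countable supports of the columns indexed by $\Delta$ do not cover $\Gamma$. It follows that $2^m-1\le\norm U\norm V$ for every $m$, which is absurd. So $Z$ fails the PFP.

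Finally, let $S\colon X\to\ell_1(\omega_1)$ be an operator and let $w\in W$. By \eqref{eq:intervals}, the sequence $(1_{[0,\alpha_n]}w)$ is weakly Cauchy whenever $(\alpha_n)$ is non-decreasing. By the Schur property, $\{S(1_{[0,\alpha]}w):\alpha<\theta\}$ is relatively norm compact. Since $W$ is separable here, $S$ has separable range. Thus $X$ has no complemented copy of $\ell_1(\omega_1)$.
\end{proof}

\section{Open Problems}

\runinhead{PFP versus UPFP in sums}
The proofs of Theorems~\ref{thm:C}(ii) and~\ref{thm:D}(i) apply the factorisation dichotomy to operators of arbitrarily large norm. They do not show that the sums fail the PFP or fail to be primary.

\begin{question}
If $X$ has the UPFP, must $\E(\Gamma,X)$ have the PFP for every infinite $\Gamma$? Is this true at least for $\ell_1(\omega_1,X)$ when $X$ is separable?
\end{question}

\runinhead{Separable examples}
The spaces in Section~\ref{sec:realisation} are non-separable, while the separable example in Section~\ref{sec:symmetric} depends on $\CH$.

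\begin{question}
Is there a separable space $X$ with the UPFP such that $\ell_p(\N,X)$ fails the UPFP for some $p$? Does Martin's axiom together with $\neg\CH$ imply that $\ell_1(\omega_1,X)$ has the UPFP for every separable $X$ with the UPFP?
\end{question}

\runinhead{Large index sets}
In Theorem~\ref{thm:D}(i), the bound $|\Gamma|\le\mathfrak c$ arises because the points of $I$ have to be separated by countably many sets.

\begin{question}
Does the conclusion of Theorem~\ref{thm:D}(i) hold for every infinite $\Gamma$?
\end{question}

\end{document}
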